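\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}

\title[A short proof of contact approximation]{A short proof that $C^0$-foliations are approximated by contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bowden and Kazez--Roberts that a cooriented $C^0$-foliation of a closed oriented $3$-manifold with a non-simply connected leaf is a $C^0$-limit of positive and of negative contact structures. An explicit blow-up of a dense set of leaves yields a defining form with bounded exterior derivative. A linear perturbation of this form is then glued to a standard contact form on finitely many solid tori.
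\end{abstract}

\maketitle

\section{Introduction}

The passage from foliations to contact structures in dimension three rests on the following result.

\begin{thm}[Eliashberg--Thurston \cite{ETh}]
Apart from the product foliation of $S^2\times S^1$ by spheres, every cooriented $C^2$-foliation of a closed oriented $3$-manifold is a $C^0$-limit of positive and of negative contact structures.
\end{thm}

Many foliations, notably those built from branched surfaces, have a tangent plane field that is only continuous. Bowden \cite{Bow} and, independently, Kazez and Roberts \cite{KR2} extended the theorem to these \emph{$C^0$-foliations}. The purpose of this article is to give a simpler proof of the main theorem of \cite{Bow}.

\begin{thm}\label{main}
Let $\F$ be a $C^0$-foliation of a closed oriented $3$-manifold. Suppose that $\F$ is not the product foliation of $S^2\times S^1$ by spheres and that not all of its leaves are planes. Then $T\F$ is a $C^0$-limit of positive and of negative contact structures.
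\end{thm}

Foliations by planes occur only on $T^3$, and Kazez and Roberts showed that they too can be approximated. We recover this in Section \ref{sec_disc}.

Both known proofs create attracting holonomy near the minimal sets and then spread the contact condition over a cell decomposition. The foliation has to be smoothed locally along the way, with control of both tangent planes and holonomy. Bowden uses polyhedra in general position and systems of disjoint ribbons, a strategy recently adapted to manifolds with boundary in \cite{MZ}. Kazez and Roberts use flow box decompositions \cite{KR1,KR3}. See \cite{Mas} for a survey. Our proof has four steps:
\begin{enumerate}
\item After a perturbation there are finitely many minimal sets, and each contains a curve that does not bound in its leaf.
\item Blowing up a dense set of leaves, by one formula, gives a nearby foliation $\ker\alpha$ such that $d\alpha=\eta\wedge\alpha$ with $\eta$ bounded.
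\item Near the curves from (1) we place solid tori, called sinks, with an explicit contact form $\lambda$. Outside them $\alpha+t\beta$ satisfies the contact inequality, where $\beta$ is a sum of forms supported along leafwise arcs.
\item We interpolate between $\alpha+t\beta$ and $\lambda$, and mollify.
\end{enumerate}
Two things make this short. After (2) the conditions on $\beta$ are convex, so the arcs may cross freely and no cell decomposition or extension argument is needed. Also, the sinks do not require attracting holonomy: where it is missing, the sign of $\beta$ takes its place. The only theorems on foliations that we quote in the proof are those of Reeb and Haefliger (Theorem \ref{classical}).

Several ingredients have clear precedents. The overall plan, the treatment of compact leaves and the use of linear perturbations come from \cite{ETh}. Zung \cite{Zun} treated $C^2$-foliations without invariant measures by first improving the transverse measure and then perturbing in a single step. Blowing up leaves is due to Denjoy and Dippolito \cite{Dip}, and a $C^0$-small version is in \cite{KR3}. Our geometrically decaying weights imitate the Lipschitz conjugacy theorem of Deroin, Kleptsyn and Navas \cite[Th\'eor\`eme D]{DKN}. Sinks have the shape of the holonomy neighbourhoods of \cite{KR2}, and our gluing condition is a form of the domination condition of \cite{KR1}. Ribbons appear in \cite{Vog,Bow}, and the idea of letting every region drain along leaves was also suggested by Li's removal of sink discs \cite{Li}.

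\subsection*{Outline of Paper:} Section \ref{sec_fol} deals with minimal sets and Section \ref{sec_blow} with the blow-up. The sinks are constructed in Section \ref{sec_sinks} and the form $\beta$ in Section \ref{sec_ribbons}. Theorem \ref{main} is proved in Section \ref{sec_proof}, and Section \ref{sec_disc} treats foliations by planes.

\medskip

\noindent{\bf Conventions:} The manifold $M$ is smooth, closed, connected and oriented, and has a fixed Riemannian metric. Plane fields are cooriented, hence oriented. Two plane fields are close if their defining covectors make a uniformly small angle. This property passes to positive linear combinations of covectors.

\section{$C^0$-Foliations and minimal sets}\label{sec_fol}

A {\bf $C^0$-foliation} is a cooriented topological foliation $\F$ whose leaves are $C^1$-immersed surfaces tangent to a continuous plane field $T\F$. This includes the class considered in \cite{Bow}. Fix a smooth vector field $Z$ positively transverse to $\F$, with flow $\varphi^t$.

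A {\bf flow box} is an open set with smooth coordinates $(w,z)\in\R^2\times\R$ in which $Z=\partial_z$ and the plaques are graphs $z=f_c(w)$ over a disc, for $c\in(-1,1)$. Here $f_c$ is strictly increasing in $c$, and $f_c$ and $df_c$ are continuous in $(w,c)$. If $\Sigma$ is a compact subsurface of a leaf, then $(w,z)\mapsto\varphi^z(w)$ gives {\bf collar coordinates} of class $C^1$ on $\Sigma\times[-h,h]$ for small $h$.

A {\bf minimal set} is a non-empty closed union of leaves that is minimal with these properties. The closure of every leaf contains one. We use two classical facts (\cite{Hae}, \cite[\S6.1]{CC}).

\begin{thm}[Reeb, Haefliger]\label{classical}
If a $C^0$-foliation of $M$ has a sphere leaf, then it is the product foliation of $S^2\times S^1$. The union of the compact leaves of any $C^0$-foliation of $M$ is closed.
\end{thm}

\subsection*{Gaps}
Let $K$ be a non-empty closed union of leaves. For $p\in K$ put
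$$\ell(p)=\inf\{t>0 : \varphi^t(p)\in K\}\in[0,\infty].$$
If $\ell(p)>0$, the orbit segment $\{\varphi^t(p):0<t<\ell(p)\}$ is the {\bf gap} above $p$. Gaps below points of $K$ are defined by reversing $Z$. Gaps have the following two properties.
\begin{itemize}
\item[(G1)] On each leaf in $K$, the function $\ell$ is either zero, or positive and continuous. Where $0<\ell<\infty$, the closed gaps form an interval bundle with boundary tangent to $\F$, so paths in the base lift to leaves.
\item[(G2)] For $r>0$ the set $\{\ell\ge r\}$ is compact in the leaf topology. It meets at most $n(r)$ leaves, where $n(r)$ does not depend on $K$.
\end{itemize}
The first is seen by covering an orbit segment with flow boxes. For the second, cover $M$ by $n(r)$ flow boxes of height less than $r$, each relatively compact in a larger one. In each box only the highest plaque of $K$ can meet $\{\ell\ge r\}$.

The next two lemmas are known. In \cite[\S2]{Bow} they are deduced from work of Dippolito, Gabai and Imanishi. Both follow directly from (G1) and (G2).

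\begin{lem}\label{finite}
All but finitely many minimal sets are compact leaves.
\end{lem}

\begin{proof}
Suppose that $K_1,\dots,K_m$ are distinct minimal sets, none a compact leaf, with $m>2n(1)$. Let $K$ be their union. By (G2) we may assume that all gaps of $K$ above or below points of $K_1$ are shorter than $1$.

Consider the points of $K_1$ whose upper gap ends in $K\setminus K_1$. By (G1) they form a union of leaves. The lengths of these gaps are bounded away from zero, so by (G2) these leaves are compact. Hence there are no such points, and the same holds for lower gaps. It follows that $\varphi^{\R}(K_1)$ equals $\varphi^{[0,1]}(K_1)$ and misses $K_2$. This set is compact, and it is open because $K_1$ is a union of leaves. This contradicts the connectedness of $M$.
\end{proof}

\begin{lem}\label{planes}
If all leaves in $K$ are planes, then each component of $M\setminus K$ is homeomorphic to $\R^2\times(0,1)$, with leaves $\R^2\times\{pt\}$.
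\end{lem}

\begin{proof}
Each component contains a gap. Reversing $Z$ if necessary, assume that it lies above a leaf $L\subset K$. The map $(p,z)\mapsto\varphi^z(p)$ is injective and open on
$$\Gamma=\{(p,z):p\in L,\ 0<z<\ell(p)\},$$
and we identify $\Gamma$ with its image. By (G2), $\ell\to0$ at infinity in $L$. Choose a closed disc $D\subset L$ with $\ell<1$ outside its interior, and a point $p_0\in\partial D$.

Call $c\in[0,\ell(p_0)]$ \emph{good} if there is a continuous function $g_c\colon L\to[0,\infty)$, with $g_c(p_0)=c$ and $g_c\le\ell$, whose graph lies in a leaf. Clearly $0$ is good. If $0<c<\ell(p_0)$, such a graph lies in $\Gamma$. It is open in its leaf, and it is closed in $M\setminus K$ because $\ell\to 0$ at infinity. So it is the whole leaf.

If $c<\ell(p_0)$ is good, then so is every slightly larger $c'$. Indeed, $g_{c'}$ exists over $D$ since $D$ is compact and simply connected, and it extends over the annulus $L\setminus D$ by (G1).

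Now suppose that all $c'<c$ are good and put $g=\sup_{c'<c}g_{c'}$. If $g(p)=\infty$, then the forward orbit of $p$ lies in $\Gamma$ and meets the graph of each $g_{c'}$, $c'>0$, exactly once. But these intersection points accumulate in some flow box. The orbit crosses that box repeatedly, and so meets one of these leaves twice, which is a contradiction. Thus $g$ is finite. Its graph is locally a monotone limit of plaques, hence a plaque, and $c$ is good.

Therefore every $c$ is good, and $g_{\ell(p_0)}=\ell$ is finite. So $\Gamma$ is the product swept out by the graphs. It is open and closed in $M\setminus K$, and hence is the given component.
\end{proof}

\begin{prop}\label{prep}
A foliation as in Theorem \ref{main} can be $C^0$-approximated by $C^0$-foliations with finitely many minimal sets, each containing a leaf $L$ and a simple closed curve in $L$ that bounds no compact subsurface of $L$.
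\end{prop}

\begin{proof}
We first make the number of compact leaves finite, as in \cite{ETh}. Let $L$ be a compact leaf. Any other compact leaf passing close enough to $L$ is a graph over $L$ in a thin collar. To see this, take its point nearest to $L$ on one half of a fixed transversal. No generator of the holonomy of $L$, nor its inverse, can move this point closer to $L$, so all generators fix it.

Hence $L$ has a neighbourhood, within the union of compact leaves, that lies in an arbitrarily thin slab $\{g_0\le z\le g_1\}$ bounded by compact leaves. Here we allow $g_0=g_1$. By Theorem \ref{classical} finitely many slabs contain all compact leaves. After cutting along all their boundary leaves, we may assume that the slabs have disjoint interiors.

In each slab with $g_0<g_1$ put $a=(z-g_0)/(g_1-g_0)$ and replace $T\F$ by
$$\ker\big(da-\kappa\, a(1-a)\,\vartheta\big).$$
Here $\vartheta$ is a closed non-exact $1$-form on $L$, which exists as $L$ is not a sphere, and $\kappa>0$ is small. This is tangent to a foliation whose only compact leaves in the slab are $a=0$ and $a=1$. The level sets of $a$ are convex combinations of the graphs $g_0$ and $g_1$, so the change is $C^0$-small.

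The new foliation still has a non-simply connected leaf, and so has no sphere leaf. It has finitely many minimal sets by Lemma \ref{finite}, and each contains a leaf that is not simply connected by Lemma \ref{planes}. If this leaf has positive genus, take a non-separating curve. If it is planar, take any simple closed curve that does not bound a disc.
\end{proof}

\section{Blowing up a dense set of leaves}\label{sec_blow}

Call a continuous $1$-form {\bf tame} if its exterior derivative, in the sense of distributions, is bounded. For example, if $f$ is Lipschitz and $g$ is $C^1$, then $f\,dg$ is tame with derivative $df\wedge dg$. It is enough to verify the contact condition for tame forms.

\begin{lem}[Smoothing]\label{smooth}
Let $\omega$ be tame, and suppose that $\omega\wedge d\omega$ is almost everywhere at least a positive constant times the volume form. Then $\omega$ is a uniform limit of smooth positive contact forms.
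\end{lem}

\begin{proof}
Take a finite partition of unity $\psi_j$ subordinate to charts, and let $R_j$ be convolution in the $j$-th chart with a non-negative mollifier of radius $r$. As $r\to0$, the smooth form $\omega_r=\sum\psi_jR_j\omega$ tends uniformly to $\omega$. Since $\sum d\psi_j=0$, we have $d\omega_r=\sum\psi_jR_j(d\omega)+o(1)$. As $\omega$ is uniformly continuous and $d\omega$ is bounded,
$$\omega_r\wedge d\omega_r=\sum\psi_jR_j(\omega\wedge d\omega)+o(1)$$
uniformly, and this is positive for small $r$.
\end{proof}

\begin{defn}
A $C^0$-foliation is {\bf tame} if it is defined by a continuous form $\alpha$ with $\alpha(Z)>0$ such that:
\begin{itemize}
\item[(T1)] $d\alpha=\eta\wedge\alpha$ for a bounded measurable $1$-form $\eta$;
\item[(T2)] near each compact subsurface $\Sigma$ of a leaf there is a $C^1$-function $s$, vanishing on $\Sigma$, with $Zs>0$ and $|ds-\alpha|\le C|s|$ for some constant $C$.
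\end{itemize}
\end{defn}

\begin{prop}[Blow-up]\label{blow}
Let $\LL$ be a dense union of countably many leaves of a $C^0$-foliation $\F$. For small $\delta>0$ there are tame foliations $\F_\delta$ such that $T\F_\delta\to T\F$ uniformly as $\delta\to0$, with the following properties.

Each leaf of $\F_\delta$ is a homeomorphic copy of a leaf of $\F$, displaced along the flow by times of at most $\delta$. A leaf outside $\LL$ has one copy, and a leaf $L\subset\LL$ has a family of copies $L_a$, $a\in[0,1]$. The displacement preserves the order of plaques along the flow, and the $L_a$ are ordered by $a$.
\end{prop}

\begin{proof}
We assign a thickness $\rho$ to the leaves in $\LL$, and use the mollified total thickness below a point as its new height.

\smallskip
\noindent\textbf{Step 1: Weights.} Cover $M$ by $m$ flow boxes, each relatively compact in a larger one, and so small that any two that intersect lie in a common flow box. Each plaque then meets at most $m$ others. Take a smooth partition of unity subordinate to the boxes, and let $\psi_P$ be the restriction to a plaque $P$ of the function belonging to its box.

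In a leaf $L\subset\LL$, let $|P|$ be the number of steps in a shortest chain of plaques from a fixed plaque to $P$. Put
$$\rho=\sum_{P\subset L}(2m)^{-|P|}\psi_P.$$
The values $|P|$ of intersecting plaques differ by at most one. So $\rho$ is a positive $C^1$-function on $L$ with $|d\rho|\le C\rho$, where $C$ does not depend on $L$, and $\sup_P\rho\le(2m)^{1-|P|}$. At most $m^n$ plaques have $|P|=n$, so $\sum_P\sup_P\rho\le 4m$. We multiply $\rho$ by $2^{-k}$ on the $k$-th leaf of $\LL$.

Now work in one box. The plaques in $\LL$ are the graphs $z=f_i(w)$, with $i$ in a countable dense set $I\subset(-1,1)$. Write $\rho_i(w)=\rho(w,f_i(w))$. After enlarging $C$ we have
\begin{equation}\label{weights}
|d\rho_i|\le C\rho_i,\qquad \sum_i\sup\rho_i<\infty.
\end{equation}
The series below, and their stated differentials, therefore converge uniformly.

\smallskip
\noindent\textbf{Step 2: The formula.} Let $\theta\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-\delta]$ and to $1$ on $[\delta,\infty)$, with $\theta'$ even and non-decreasing on $(-\infty,0]$. Then
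\begin{equation}\label{theta}
\min(\theta,1-\theta)\le\delta\,\theta'.
\end{equation}
We consider only points whose orbit stays in the box for times in $[-3\delta,3\delta]$. For small $\delta$ every point of $M$ has this property in some box. Put
$$\theta_i=\theta(z-f_i(w)),\qquad \theta_i'=\theta'(z-f_i(w)),\qquad S=\sum_i\rho_i\theta_i .$$
The function $S$ is $C^1$, and $\partial_zS=\sum\rho_i\theta_i'>0$ because $I$ is dense.

A \emph{step at $c$} is a sequence $\sigma\in[0,1]^I$ with $\sigma_i=1$ for $i<c$ and $\sigma_i=0$ for $i>c$. It amounts to a plaque, together with a number $a=\sigma_c\in[0,1]$ if this plaque lies in $\LL$. Of any two steps, one is termwise at least the other. Hence
\begin{equation}\label{steps}
\sum\rho_i|\sigma_i-\sigma'_i|=\Big|\sum\rho_i(\sigma_i-\sigma'_i)\Big|.
\end{equation}
The intervals $\big(\sum_{j<i}\rho_j,\sum_{j\le i}\rho_j\big)$ are disjoint, are ordered like $I$, and have full measure in $[0,\sum\rho_j]$. So at each point $(w,z)$ there is a unique step $\tau$ with $\sum\rho_i\tau_i=S$, namely
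$$\tau_i=\min\Big\{1,\ \max\Big\{0,\ \rho_i^{-1}\Big(S-\sum_{j<i}\rho_j\Big)\Big\}\Big\}.$$
Each $\tau_i$ is locally Lipschitz. Define the continuous form
\begin{equation}\label{alpha}
\alpha=dS-\sum\tau_i\,d\rho_i=\sum\rho_i\theta_i'\,(dz-df_i)+\sum(\theta_i-\tau_i)\,d\rho_i .
\end{equation}
It satisfies $\alpha(Z)=\partial_zS>0$.

\smallskip
\noindent\textbf{Step 3: The leaves.} For a fixed step $\sigma$ at $c$, consider the $C^1$-function
$$s=S-\sum\sigma_i\rho_i=\sum(\tau_i-\sigma_i)\rho_i .$$
We have $Zs=\alpha(Z)$. Also $s\le0$ at $z=f_c(w)-\delta$ and $s\ge0$ at $z=f_c(w)+\delta$. So $\{s=0\}=\{\tau=\sigma\}$ is a $C^1$-graph within $\delta$ of the plaque $f_c$. By \eqref{weights} and \eqref{steps},
$$|ds-\alpha|=\Big|\sum(\tau_i-\sigma_i)\,d\rho_i\Big|\le C|s|,$$
so this graph is tangent to $\ker\alpha$. The graphs are ordered like the steps, and each point lies on exactly one of them.

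In particular $\tau_i=\theta_i$ whenever $|z-f_i(w)|>\delta$. Thus both \eqref{alpha} and the equation $\sum\rho_i(\theta_i-\tau_i)=0$ that defines $\tau$ involve only the plaques that the orbit meets within time $\delta$. The quantities $z-f_i$ and $\rho_i$ do not depend on the box. Hence $\alpha$ is globally defined, and the graphs fit together to a foliation $\F_\delta$ whose leaves are as described. Along a leaf, the local functions $s$ are determined by vanishing on it and by $Zs=\alpha(Z)$. So they fit together too, which gives (T2).

\smallskip
\noindent\textbf{Step 4: The derivative.} The sets $\Lambda_i=\{0<\tau_i<1\}$ are open and disjoint, and $d\tau_i=0$ almost everywhere outside $\Lambda_i$. On $\Lambda_i$ the other $\tau_j$ are constant, so differentiating $S=\sum\rho_j\tau_j$ gives $\alpha=\rho_i\,d\tau_i$ there. As distributions, therefore,
$$d\alpha=\sum d\rho_i\wedge d\tau_i=\Big(\sum 1_{\Lambda_i}\frac{d\rho_i}{\rho_i}\Big)\wedge\alpha .$$
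By \eqref{weights} this proves (T1).

\smallskip
\noindent\textbf{Step 5: Convergence.} At a given point, let $H$ be the step with $H_i=1$ if $f_i(w)<z$ and $H_i=0$ otherwise. By \eqref{steps} and \eqref{theta},
$$\sum\rho_i|\tau_i-H_i|=\Big|\sum\rho_i(\theta_i-H_i)\Big|\le\sum\rho_i|\theta_i-H_i|\le\delta\,\partial_zS.$$
So the last sum in \eqref{alpha} has norm at most $2C\delta\,\partial_zS$. Up to an error of $2C\delta$, the form $\alpha/\partial_zS$ is thus a weighted average of the forms $dz-df_i$ over plaques within $\delta$ of the point. Since $T\F$ is uniformly continuous, $T\F_\delta\to T\F$.
\end{proof}

\section{Contact regions near minimal sets}\label{sec_sinks}

Let $V=\R/\Z\times[-2,2]\times[-h,h]$ be a solid torus in $M$, with positively oriented $C^1$-coordinates $(x,y,z)$ such that $Z=\partial_z$. For $\epsilon>0$ put
$$\lambda=dz+2\epsilon\,dy+(z+\epsilon y)\,dx .$$
This form is tame and satisfies $\lambda\wedge d\lambda=\epsilon\,dx\wedge dy\wedge dz$.

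\begin{defn}
Suppose that a foliation $\ker\alpha$ satisfies
\begin{equation}\label{inward}
dx\wedge\lambda\wedge\alpha>0\ \text{ on }V,\qquad -y\,dy\wedge\lambda\wedge\alpha>0\ \text{ where }y=\pm1 .
\end{equation}
A {\bf sink} in $V$ is a region
$$N=\{0\le x\le1,\ |y|\le1,\ g_-(x,y)\le z\le g_+(x,y)\}\subset\operatorname{int}V,$$
where $g_-<g_+$ are functions on $[0,1]\times[-1,1]$ whose graphs lie in leaves, and
$$g_-(1,y)\ge g_-(0,y),\qquad g_+(1,y)\le g_+(0,y).$$
\end{defn}

The two graphs are the bottom and top {\bf lids}. A lid is an annulus if equality holds in its inequality, and a disc otherwise. The rest of $\partial N$ consists of the {\bf walls} $y=\pm1$ and of one {\bf riser} in $\{x=0\}$ for each disc lid. Along a riser, $N$ lies on the side $x>0$. Condition \eqref{inward} says that the oriented line field $\ker\lambda\cap\ker\alpha$ points into $N$ along the walls and risers.

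The {\bf exit} of the top lid is its edge $y=-1$, and the exit of the bottom lid is its edge $y=1$. A lid $G$ in a leaf $L$ is {\bf free} if $L\setminus G$ is connected, or if the component of $L\setminus G$ adjacent to the exit has non-compact closure in $L$. Disc lids are always free.

\begin{prop}\label{sinks}
A foliation $\F$ as in Theorem \ref{main} can be $C^0$-approximated by tame foliations with finitely many sinks, in disjoint solid tori, such that:
\begin{enumerate}
\item on each solid torus, $\ker\lambda$ is as close to $T\F$ as we wish;
\item the lids are free and lie in distinct leaves;
\item every leaf meets the interior of a sink.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $\F$ is as in Proposition \ref{prep}, with a leaf $L_j$ and a non-bounding curve $\gamma_j\subset L_j$ in each minimal set. In $L_j$ choose two disjoint annuli parallel to $\gamma_j$, and call one \emph{upper} and the other \emph{lower}. On each of them take positively oriented coordinates $(x,y)\in\R/\Z\times[-2,2]$, and let $V$ be a collar. Below we may replace $(x,y)$ by $(-x,-y)$.

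Along $z=0$ the foliation is defined by $dz$, we have $\lambda=dz+O(\epsilon)$, and
\begin{align*}
dx\wedge\lambda\wedge dz&=2\epsilon\,dx\wedge dy\wedge dz,\\
-y\,dy\wedge\lambda\wedge dz&=\epsilon y^2\,dx\wedge dy\wedge dz .
\end{align*}
Choose first $\epsilon$ and then $h$ small. Then the solid tori are disjoint, and (1) and \eqref{inward} hold for $\F$ with either choice of coordinates.

Choose a small number $c$, positive for an upper annulus and negative for a lower one, such that the leaf through $(0,0,c)$ is non-compact. This is possible as there are only finitely many compact leaves. This leaf contains the graph of a function $g$ on $[-1,1]^2$ with $g(0,0)=c$ and $|g|<h$. We take the graphs of $0$ and $g$ over $[0,1]\times[-1,1]$ as lids, choosing the sign of $(x,y)$ as follows.
\begin{itemize}
\item If $g(1,0)\ne c$, then one of $g(1,0)$ and $g(-1,0)$ is closer to $0$ than $c$ is, since holonomy preserves order. Arrange that it is $g(1,0)$. The graph of $g$ is then a disc lid.
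\item If $g(1,0)=c$, the graph of $g$ is an annulus in a non-compact leaf. At least one of its edges does not cut off a compact surface on the side away from the annulus. Arrange that this edge is the exit.
\end{itemize}
The lid in $L_j$ is free by the choice of $\gamma_j$. So in both cases we obtain a sink for $\F$ with free lids.

Now apply Proposition \ref{blow}, with $\LL$ containing all leaves that carry lids. Move each lid from its leaf $L$ to a copy $L_a$. We use distinct values of $a$ for distinct lids, with $a>1/2$ for top lids and $a<1/2$ for bottom lids. The order of plaques is preserved and \eqref{inward} is an open condition on the plane field. So for small $\delta$ the moved lids bound sinks for $\F_\delta$, and (1) and (2) hold.

It remains to check (3). A copy $(L_j)_a$ meets the interior of the upper sink if $a\ge1/2$, and that of the lower sink if $a\le1/2$. Any leaf of $\F$ other than the $L_j$ accumulates on some $L_j$ from at least one side, and does so at every point of $L_j$. It therefore passes strictly between the original lids of the upper or the lower sink. Its copies pass strictly between the moved lids.
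\end{proof}

\section{Ribbons}\label{sec_ribbons}

In this section the foliation is tame. For a $1$-form $\beta$, an inequality such as $d\beta\ge A|\beta|$ refers to the restrictions to the tangent planes of the leaves, with $d\beta$ evaluated on a positive orthonormal basis.

\begin{lem}\label{ribbon}
Let $\gamma$ be an embedded $C^1$-arc in a leaf, running from a point $p$ to a point of an open set $U\subset M$. Let $(u,v)$ be positively oriented $C^1$-coordinates on the leaf in which $\gamma=\{u=0,\ 0\le v\le v_1\}$, extended so as to be constant along the flow. For any $A>0$ there is a $C^1$-function $f\ge0$, with $f(p)>0$ and support arbitrarily near $\gamma$, such that $\beta=-f\,du$ satisfies $d\beta\ge A|\beta|$ outside $U$.
\end{lem}

\begin{proof}
With $s$ as in (T2), the functions $(u,v,s)$ are coordinates near $\gamma$. Let $Y$ be the continuous vector field tangent to the leaves with $Yu=0$ and $Yv=1$. By (T2) we have $|Ys|\le B|s|$ for some constant $B$, so $Y(e^{-2Bv}s^2)\le0$. Let $k(t)=\max(t,0)^2$, and for small $r>0$ put
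$$f=e^{nv}\;k(v+r)\;k\big(r-u^2-e^{-2Bv}s^2\big).$$
The last two factors are non-decreasing along $Y$, so $Yf\ge nf$. On the leaves $d\beta=(Yf)\,du\wedge dv$, which gives the inequality for large $n$. Finally, cut off $f$ in the region $v_1\le v\le v_1+r$. For small $r$ this changes $f$ only in $U$.
\end{proof}

\begin{prop}\label{beta}
Take a foliation and sinks as in Proposition \ref{sinks}, and let $U$ be the union of the interiors of the sinks. For any $A>0$ there is a continuous $1$-form $\beta$, with $d\beta$ continuous, such that:
\begin{enumerate}
\item $d\beta>A|\beta|$ on $M\setminus U$;
\item $\beta$ is a positive multiple of $dx$ at all points of the top lids, and a negative multiple of $dx$ at all points of the bottom lids.
\end{enumerate}
\end{prop}

\begin{proof}
Let $G$ be a lid in a leaf $L$, and let $W$ be the component of $L\setminus G$ adjacent to its exit. We claim that $W$ meets $U$. If $W=L\setminus G$, this holds because $L$ meets $U$ and $G$ does not. Otherwise $W$ has non-compact closure in $L$. The limits in $M$ of sequences in $W$ that leave every compact subset of $L$ then form a non-empty union of leaves. This set meets the open set $U$, and hence so does $W$.

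A leaf contains at most one lid. So every $p\in M\setminus U$ is joined to $U$ by an embedded arc in its leaf that meets the lids, if at all, in a single segment $x=\mathrm{const}$ directed towards an exit. Choose coordinates $(u,v)$ along the arc which, near this segment and up to additive constants, equal $(-x,-y)$ for a top lid and $(x,y)$ for a bottom lid.

Apply Lemma \ref{ribbon} with constant $A+1$ and with sufficiently small support. The resulting form $\beta_p=-f_p\,du$ is a non-negative multiple of $dx$ on the top lids and a non-positive multiple of $dx$ on the bottom lids. Finitely many of the sets $\{f_p>0\}$ cover the compact set $M\setminus U$. Let $\beta$ be the sum of the corresponding forms. Then (2) holds, and on $M\setminus U$ we have $d\beta\ge(A+1)\sum|\beta_p|>A|\beta|$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec_proof}

Take a tame foliation $\ker\alpha$ close to $T\F$, with sinks as in Proposition \ref{sinks}. Write $N$ for the union of the sinks, $U$ for its interior, and $\lambda$ for the model form on the union of the solid tori.

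\subsection*{Step 1: Outside the sinks}
Let $A$ be a bound for $|\eta|$ in (T1), take $\beta$ from Proposition \ref{beta}, and put $\alpha_t=\alpha+t\beta$. This form is tame, and
$$\alpha_t\wedge d\alpha_t=t\,\alpha\wedge(d\beta+\beta\wedge\eta)+t^2\beta\wedge d\beta .$$
The continuous function $d\beta-A|\beta|$ has a positive lower bound on some neighbourhood $O$ of $M\setminus U$. So for each small $t>0$, the form $\alpha_t\wedge d\alpha_t$ has a positive lower bound almost everywhere on $O$.

\subsection*{Step 2: Along the boundary}
Let $\nu$ be the inward conormal of a closed face of $\partial N$. We claim that for small $t>0$
\begin{equation}\label{dominate}
\nu\wedge\lambda\wedge\alpha_t>0 .
\end{equation}
On the walls and risers this follows from \eqref{inward}. On a top or bottom lid we may take $\nu=\mp\alpha$, and there $\beta=\pm f\,dx$ with $f>0$. Hence
$$\nu\wedge\lambda\wedge\alpha_t=-tf\,\alpha\wedge\lambda\wedge dx=tf\,dx\wedge\lambda\wedge\alpha>0,$$
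again by \eqref{inward}. Fix $t$ so small that Step 1 and \eqref{dominate} hold and $\ker\alpha_t$ is close to $T\F$.

\subsection*{Step 3: Gluing}
In the coordinates $(x,y,z)$, let $\chi$ be the convolution of the indicator function of $N$ with a mollifier $\kappa\ge0$ that is positive exactly on the open ball of radius $r$. Extend $\chi$ by zero to $M$. With $\nu$ of unit length we have
$$d\chi(p)=\int_{\partial N}\kappa(p-q)\,\nu_q\ d\mathrm{Area}(q).$$
If $0<\chi(p)<1$, the ball about $p$ meets $\partial N$ in a set of positive area. By \eqref{dominate} and the continuity of $\lambda\wedge\alpha_t$, we can therefore fix $r$ so small that
\begin{equation}\label{chi}
d\chi\wedge\lambda\wedge\alpha_t>0\quad\text{wherever }0<\chi<1,
\end{equation}
and so that $\{\chi<1\}\subset O$. For $n\ge4$ define
$$\psi=\min\big\{1,\max\{0,\,n(\chi-\tfrac12)\}\big\},\qquad \omega=(1-\psi)\,\alpha_t+\psi\lambda .$$
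The form $\omega$ is tame. Its kernel is close to $T\F$, as this is true of both $\alpha_t$ and $\lambda$.

Where $\chi<\frac12$ we have $\omega=\alpha_t$, and where $\chi>\frac12+\frac1n$ we have $\omega=\lambda$. On both sets $\omega\wedge d\omega$ has a positive lower bound. Almost everywhere in between,
$$\omega\wedge d\omega=n\,d\chi\wedge\lambda\wedge\alpha_t+O(1),$$
where the error is bounded independently of $n$. By \eqref{chi}, the form $d\chi\wedge\lambda\wedge\alpha_t$ has a positive lower bound on the compact set $\{\frac12\le\chi\le\frac34\}$. So for large $n$, the form $\omega$ satisfies the hypothesis of Lemma \ref{smooth}.

That lemma gives a smooth positive contact structure close to $T\F$. Reversing the orientation of $M$ gives a negative one. \qed

\section{Consequences and discussion}\label{sec_disc}

The applications in \cite{Bow} to tight contact structures from taut foliations and to $L$-spaces use only the statement of Theorem \ref{main}, so we do not repeat them. We end by removing the hypothesis on planes, which recovers the form of the theorem proved in \cite{KR2}. This uses one further classical result, due to Imanishi \cite{Ima}: a $C^0$-foliation by planes exists only on $T^3$ and is semi-conjugate to a linear foliation. In particular it has a non-zero holonomy-invariant transverse measure.

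\begin{prop}
A $C^0$-foliation $\F$ by planes is a $C^0$-limit of smooth fibrations by tori. Hence, by Theorem \ref{main}, it is a $C^0$-limit of positive and of negative contact structures.
\end{prop}

\begin{proof}
Let $\mu$ be an invariant transverse measure with support $K$. With $\theta$ as in Section \ref{sec_blow}, put
$$\omega=d\int\theta(z-f_c)\,d\mu(c)=\int\theta'(z-f_c)\,(dz-df_c)\,d\mu(c).$$
This continuous closed form does not depend on the flow box, and it is non-zero on $K$. For small $\delta$, its kernel is close to $T\F$ wherever $\omega\ne0$. Its zero set $B$ is a compact subset of $M\setminus K$.

By Lemma \ref{planes}, each component of $M\setminus K$ carries a continuous function that is constant on leaves and strictly increasing along the flow. Convolve these functions along the flow at a much smaller scale. By the same formula, this gives a $C^1$-function $F$ near $B$ such that $dF\ne0$ and $\ker dF$ is close to $T\F$. After shrinking the neighbourhood of $B$, extend $F$ to $M$.

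For small $\epsilon>0$ the closed form $\omega+\epsilon\,dF$ has no zeros and its kernel is close to $T\F$. Indeed, near $B$ it is a positive combination of two forms close in direction to a defining form, and elsewhere it is a small perturbation of $\omega$. As in \cite{Tis}, a nearby smooth closed form with rational periods defines a fibration. Its fibres are tori because $M=T^3$.
\end{proof}

\end{document}
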